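# Stagnant Motion in Marginal Quasiperiodic Gradient Systems with Many Frequencies and Thermal Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time law of the displacement in a marginal quasiperiodic gradient system is derived rigorously for any number $d\ge2$ of frequencies, with or without thermal noise of strength $D$. For two frequencies, Mitsui's nested logarithm is extended to a law that holds uniformly in $D$. For three or more, the deviation from uniform motion is estimated from both sides for every rationally independent frequency vector. This gives a necessary and sufficient arithmetic condition, involving rational lines and rational planes, for the velocity to converge to its ergodic value. Finally, the weak-noise asymptotics of the effective diffusion coefficient is found with exact constants. As $D\to0$, it diverges for $d=2$ and vanishes for $d\ge4$. For $d=3$ it has a positive limit in closed form, although the system is not chaotic.

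## I. Introduction

An overdamped particle in a tilted potential moves slowly wherever the tilt almost balances the pinning force. If the potential is quasiperiodic and the tilt is marginal, the particle meets ever narrower bottlenecks without being stopped. Mitsui [1] studied this motion for

$$\dot x=1-\tfrac12\cos2\pi x-\tfrac12\cos2\pi kx \tag{1}$$

with irrational $k$. The main result of that work is the law

$$t/x\simeq(2/\pi)\ln x+f(x), \tag{2}$$

where $f$ is controlled by the continued fraction of $k$. Its inversion gives $x(t)$ as a nested logarithm. The derivation assumes that finite segments of the sequence $kn$ (mod 1) are approximately ergodic. It is limited to two frequencies, and it neglects the thermal noise of the Josephson circuit proposed as an implementation.

The arithmetic behind Eq. (2) is now well understood. Let $\|\cdot\|$ denote the distance to the nearest integer point. Beresnevich, Haynes and Velani [2] estimated $\sum_{n\le N}\|nk\|^{-1}$ up to constant factors. Borda [3] found precise asymptotics, including $2N\ln N+O(N)$ for bounded partial quotients. Integrable singularities over circle rotations are treated in [4]; see also [5] for a survey and [6] for two-dimensional flows with stopping points. With three or more frequencies, however, the underlying rotation is multidimensional, and continued fractions are not available.

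Noise has been studied mainly for periodic potentials. Reimann et al. [7] obtained an exact formula for the effective diffusion coefficient $D_{\rm eff}$. At the critical tilt they found $D_{\rm eff}\propto D^{1/3}$, which greatly exceeds $D$ but still tends to zero. Disorder strengthens this enhancement [8]. Yang et al. [9] carried the formula over to quasiperiodic potentials and evaluated it at finite temperatures. To our knowledge, its weak-noise behavior at the marginal tilt has not been determined.

Here we extend the displacement law in three ways.

1. For two frequencies, we prove a version of Eq. (2) for general gradients and every irrational $k$, uniformly in the noise strength (Theorem 1). Its noiseless case is close to [3]; the uniformity is new.
2. For three or more frequencies, we find the law that replaces Eq. (2), with no Diophantine assumption (Theorem 2). We then characterize the frequencies for which the velocity takes its ergodic value (Corollary 2).
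3. We determine the fluctuations of the displacement for weak noise, with exact constants (Theorem 3).

Section II defines the system, and Sec. III estimates its passage times. Sections IV, V and VI present the three results in turn, and Sec. VII discusses them. The longer proofs are placed in the appendices.

## II. Marginal Quasiperiodic Gradient System with Noise

Let $V$ be a $C^3$ function on the torus $\mathbb R^d/\mathbb Z^d$, $d\ge2$. We assume that $V$ is positive except at the origin, where

$$V(\phi)=\phi\cdot M\phi+O(|\phi|^3)$$

with a positive definite symmetric matrix $M$. An example is $V=1-\sum_jA_j\cos2\pi\phi_j$ with $A_j>0$ and $\sum_jA_j=1$. Let $\omega\in\mathbb R^d$ have rationally independent components. We consider

$$dx=V(\omega x)\,dt+\sqrt{2D}\,dB_t,\qquad x(0)=x_0>0, \tag{3}$$

where $B_t$ is a standard Brownian motion and $0\le D\le1$. Equation (1) has $\omega=(1,k)$, $M=\pi^2\,\mathrm{Id}$ and $D=0$.

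Let $\tau(x)$ be the time at which the displacement first reaches $x$. For $D=0$, this is the time $t$ of Eq. (2). We put

$$\kappa=\sqrt{\omega\cdot M\omega},\quad \Delta=\sqrt{\det M},\quad \ell=(\kappa D)^{1/3},\quad \rho=\sqrt{V+\ell^2}.$$

The length $\ell$ is the width of the region of the torus in which noise dominates.

Torus averages are written $\langle\cdot\rangle$, and noise averages $\mathbb E$. The letters $c,C$ denote positive constants depending only on $V$ and $\omega$, and $\asymp$ means equality up to such factors. In particular, $\rho(\phi)\asymp\|\phi\|+\ell$.

## III. Passage Times

For $D>0$, define

$$Gu(\phi)=\frac1D\int_0^\infty u(\phi-\omega s)\,e^{-A(\phi,s)/D}ds,\qquad A(\phi,s)=\int_0^sV(\phi-\omega r)\,dr. \tag{4}$$

This operator inverts $D\,\omega\cdot\nabla+V$. For $D=0$, set $Gu=u/V$. Let

$$h=G1,\qquad g=2D\,G(h^2),$$

and let $h^*$ be defined like $h$, with $-\omega$ in place of $\omega$. Our analysis rests on the following uniform estimates, proved in Appendix A.

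**Lemma 1.** *For all $0\le D\le1$,*

$$h\asymp\rho^{-2},\qquad |h-\rho^{-2}|\le C\ell^2\rho^{-4},\qquad 0\le g\le C\rho^{-3}.$$

*The first two estimates also hold for $h^*$.*

These functions determine the statistics of the motion.

**Lemma 2.** *For $x>x_0$,*

$$\mathbb E\,\tau(x)=\int_{x_0}^xh(\omega s)\,ds,\qquad \operatorname{Var}\tau(x)=\int_{x_0}^xg(\omega s)\,ds. \tag{5}$$

*If $D>0$, then $x(t)/t\to v$ almost surely and $\operatorname{Var}x(t)/2t\to D_{\rm eff}$, where*

$$v=1/\langle h\rangle,\qquad D_{\rm eff}=Dv^3\langle h^2h^*\rangle. \tag{6}$$

*Moreover, $[x(t)-\mathbb Ex(t)]/\sqrt{2D_{\rm eff}t}$ converges in law to a standard Gaussian.*

Equation (6) is the formula of [7,9]. Appendix B proves it for every $\omega$ considered here.

## IV. Asymptotic Behavior for Two Frequencies

Let $\omega=(1,k)$ with irrational $k=[0;q_1,q_2,\dots]$, and let $x_0=1/2$. Denote the convergents of $k$ by $P_i/Q_i$, with $Q_0=1$. Put $\alpha=2\pi/\Delta$, which equals $2/\pi$ for Eq. (1).

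As in [1], we use the cells $I_n=[n-\frac12,n+\frac12]$ and the parameters $\varepsilon_n=\|nk\|$. We have

$$\rho(\omega s)\asymp|s-n|+\varepsilon_n+\ell\qquad(s\in I_n). \tag{7}$$

By Lemmas 1 and 2, the mean time needed to cross $I_n$ is $\asymp1/(\varepsilon_n+\ell)$.

### A. The ratio $\tau(x)/x$

**Theorem 1.** *Let $x=N+\frac12$ with an integer $N\ge1$, and let $0\le D\le1$. Put $L=\min(x,D^{-1/3})$, and choose $i$ with $Q_i\le L<Q_{i+1}$. Then*

$$\frac{\tau(x)}x=\alpha\ln L+f,\qquad \sqrt{\mathbb Ef^2}\le C\Big(q_{i+1}+\ln\max_{j\le i+1}q_j\Big), \tag{8}$$

*where $C$ depends only on $V$.*

The proof is in Appendix C.

In [1], $f$ is bounded on $Q_i<x<Q_{i+1}$ in terms of the $(i+1)$th complete quotient, which is less than $q_{i+1}+1$. Such a bound cannot hold for every $k$, so the last term of Eq. (8) cannot be omitted.

To see this, take $D=0$ and choose $k$ with $q_i\ge Q_{i-1}$ and $q_{i+1}=2$ for all odd $i$. The cells $n=Q_i+jQ_{i-1}$, $1\le j\le\sqrt{q_i}$, have $\varepsilon_n\le(j+1)/Q_i$. Crossing them therefore takes a time at least $cQ_i\ln q_i$. Over the same stretch, $\alpha x\ln x$ increases by only $O(Q_iq_i^{-1/2}\ln q_i)$. Hence $f$ is unbounded on these stretches, although $q_{i+1}=2$.

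### B. Time dependence of the displacement

Let $W$ be the Lambert function, which represents the nested logarithm of [1].

**Corollary 1.** *Suppose that the $q_j$ are bounded, and put*

$$\lambda=\alpha\min\Big\{W(t/\alpha),\ \tfrac13\ln(1/D)\Big\}.$$

*Then, for every $b>0$,*

$$\limsup_{t\to\infty}\ \sup_{0\le D\le1}\ \mathbb P\big(|t/x(t)-\lambda|>b\big)\le C/b^2 .$$

*Proof.* The nondecreasing function $\alpha\ln L$ of $x$ equals $\lambda$ at $x=t/\lambda$. Round $t/(\lambda+b/2)$ down to a half-integer $x_-$. If $\lambda>b$, round $t/(\lambda-b/2)$ up to a half-integer $x_+$; otherwise put $x_+=\infty$. Theorem 1 and Chebyshev's inequality give $\tau(x_-)\le t<\tau(x_+)$ outside an event of probability $C/b^2$.

The scale function of the diffusion (3) has derivative $\exp[-D^{-1}\int_{x_-}^uV(\omega s)ds]$. This is at least $1$ for $u<x_-$, and its integral over $u>x_-$ is $Dh^*(\omega x_-)\le C$. The probability of ever returning from $x_-$ to $x_--\sqrt t$ is thus at most $C/\sqrt t$. For $D=0$ it is zero.

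Outside these events, $x_--\sqrt t<x(t)<x_+$. Since $\lambda=O(\ln t)$, the claim follows. $\square$

The nested logarithm therefore survives up to the displacement $D^{-1/3}$, after which the ratio $t/x$ saturates.

## V. Asymptotic Behavior for Three or More Frequencies

For $d\ge3$, the average $\bar T=\langle1/V\rangle$ is finite, and one expects $t/x\to\bar T$. The ergodic theorem does not decide this, because $1/V$ is unbounded and Eq. (3) follows one particular orbit. In this section we rescale $x$ and $t$ so that $|\omega|=1$, which leaves $\ell$ unchanged.

### A. The ratio $\tau(x)/x$

For $p\in\mathbb R^d$, put $s_p=\omega\cdot p$ and $\varepsilon_p=|p-s_p\omega|$. We call $p\in\mathbb Z^d$ a *stagnation point* if $s_p>0$ and $\varepsilon_p\le1/4$. The orbit passes such a point at the distance $\varepsilon_p$ when $x=s_p$.

A *rational plane* $\Pi$ is a two-dimensional subspace spanned by integer vectors. Let $H_\Pi$ be the area of a unit cell of $\Pi\cap\mathbb Z^d$, and let $\eta_\Pi>0$ be the distance from $\omega$ to $\Pi$. Only finitely many rational planes have $H_\Pi$ below a given bound.

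With $\ln_+=\max(\ln,0)$, define $R=R_1+R_2$ by

$$R_1(x)=\sup_p\frac1x\sum_{1\le n\le x/s_p}\frac1{n\varepsilon_p+\ell},\qquad R_2(x)=\sup_\Pi\frac1{H_\Pi}\ln_+\frac1{H_\Pi/x+x\eta_\Pi+\ell}. \tag{9}$$

The suprema run over all stagnation points and all rational planes.

**Theorem 2.** *For $d\ge3$ and every rationally independent $\omega$,*

$$cR(x)-o(1)\le\frac{\mathbb E\,\tau(x)}x-\bar T\le CR(x+1)+o(1). \tag{10}$$

*Here $o(1)$ tends to zero as $x\to\infty$ and $D\to0$ in any manner, with $D=0$ included.*

The proof is in Appendix D. Rational subspaces of dimension three or more do not enter, however large $d$ is.

The two terms have counterparts in Eq. (8). The term $R_1$ plays the role of the partial quotient. For $d=2$, the only plane has $H_\Pi=1$ and $\eta_\Pi=0$, and $R_2$ becomes $\ln L+O(1)$.

### B. Criterion for uniform motion

**Corollary 2.** *For $d\ge3$, the following are equivalent.*

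*(a) For $D=0$, $x(t)/t\to1/\bar T$.*

*(b) $\tau(x)/x\to\bar T$ in mean square as $x\to\infty$ and $D\to0$ in any manner, with $D=0$ included.*

*(c) The stagnation points and rational planes satisfy*

$$\lim_{s_p\to\infty}s_p\varepsilon_p=\infty,\qquad \lim_{H_\Pi\to\infty}\frac{\ln\eta_\Pi}{H_\Pi}=0. \tag{11}$$

*Proof.* Clearly (b) implies (a).

If (a) holds, Theorem 2 gives $R\to0$ for $\ell=0$. At $x=s_p$ we have $R_1\ge1/(s_p\varepsilon_p)$. At $x=(H_\Pi/\eta_\Pi)^{1/2}$ we have $R_2\ge-\ln(4H_\Pi\eta_\Pi)/(2H_\Pi)$. This proves (c).

Assume (c). For $x\ge1$, the terms in Eq. (9) are at most $1/(s_p\varepsilon_p)$ and $H_\Pi^{-1}\ln(1/\eta_\Pi)$, respectively. Each fixed term also tends to zero as $x\to\infty$, uniformly in $\ell$. Hence $R\to0$, and $\mathbb E\,\tau/x\to\bar T$.

Let $m(x)=\min_{x_0\le s\le x}\|\omega s\|$. The first condition in (c) gives $xm(x)\to\infty$. Lemma 1 gives $g\le Ch/\rho$, so $\operatorname{Var}\tau\le C\,\mathbb E\,\tau/m(x)=o(x^2)$. This proves (b). $\square$

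Condition (11) holds if $\varepsilon_p\ge c|p|^{-a}$ for some $a<1$ and all nonzero integer $p$. The first limit is immediate. For the second, Minkowski's theorem gives a nonzero $p\in\Pi\cap\mathbb Z^d$ with $|p|\le C(H_\Pi/\eta_\Pi)^{1/2}$ and $\varepsilon_p\le C(H_\Pi\eta_\Pi)^{1/2}$. It follows that $\eta_\Pi^{1-a}\ge cH_\Pi^{-1-a}$.

Any $a>1/(d-1)$ is admissible for almost every $\omega$, by the Borel–Cantelli lemma. The same is true for every algebraic, rationally independent $\omega$, by Schmidt's theorem [10]. Thus a third frequency typically restores a positive velocity.

It does not always do so. Khintchine [11] showed that, for any positive continuous decreasing function $\zeta$, there is a rationally independent $\omega\in\mathbb R^3$ with the following property: for every large $H$, some $n\in\mathbb Z^3$ satisfies $0<|n|\le H$ and $|n\cdot\omega|\le\zeta(H)$.

Take $\zeta(H)=\exp(-2e^H)$ and $H=\ln\ln x$. The plane $\Pi=n^\perp$ then has $H_\Pi\le\ln\ln x$ and $\eta_\Pi\le x^{-2}$. For $D=0$, Theorem 2 gives

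$$t/x\ge c\ln x/\ln\ln x\qquad\text{for all large }x .$$

The average velocity tends to zero, although $\bar T$ is finite.

## VI. Velocity and Diffusion for Weak Noise

We now let $t\to\infty$ first and $D\to0$ afterwards. In this order, the arithmetic of $\omega$ plays no role.

**Theorem 3.** *As $D\to0$, we have $1/v=(\alpha/3)\ln(1/D)+O(1)$ for $d=2$, and $v\to1/\bar T$ for $d\ge3$. Moreover,*

$$\frac{D_{\rm eff}}{v^3}\sim\begin{cases}\dfrac{K_d}{\kappa\Delta}\,(\kappa D)^{(d-3)/3},&2\le d\le5,\\[2mm] \dfrac{\pi^3}{3\Delta}\,D\ln\dfrac1D,&d=6,\\[2mm] \langle V^{-3}\rangle\,D,&d\ge7,\end{cases} \tag{12}$$

*where, with $\nu=1-d/6$,*

$$K_d=\frac{\pi^{d/2}}6\,12^\nu\,\Gamma(\nu)\ {}_3F_2\!\left(\nu,1,1;\tfrac32,\tfrac32;\tfrac34\right). \tag{13}$$

*In particular, $D_{\rm eff}$ diverges like $D^{-1/3}/\ln^3(1/D)$ for $d=2$, while for $d=3$*

$$\lim_{D\to0}D_{\rm eff}=\frac{2\pi^2}{3\kappa\Delta\bar T^3}\int_0^{\pi/3}\frac{u\,du}{\sin u}. \tag{14}$$

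*Proof.* For $d=2$, replacing $V$ by its quadratic part near the origin changes $(V+r^2)^{-1}$ by $O(1/|\phi|)$, which is integrable. Hence

$$\langle(V+r^2)^{-1}\rangle=\alpha\ln(1/r)+O(1)\qquad(0<r\le1). \tag{15}$$

Since $\ell^2\langle\rho^{-4}\rangle=O(1)$, Lemma 1 gives the velocity for $d=2$.

Lemma 1 also shows that $h,h^*\to1/V$ away from the origin and that $h,h^*\le C/V$. Dominated convergence in Eq. (6) gives the velocity for $d\ge3$ and Eq. (12) for $d\ge7$.

For $d=6$, we have $|h^2h^*-\rho^{-6}|\le C\ell^2\rho^{-8}$, whose average is bounded. The unit sphere in $\mathbb R^6$ has area $\pi^3$, so the argument for Eq. (15) gives $\langle\rho^{-6}\rangle=(\pi^3/\Delta)\ln(1/\ell)+O(1)$. This proves the middle case.

For $d\le5$, choose a matrix $J$ with $J^TMJ=\mathrm{Id}$ and $\omega=\kappa Je_1$. Then $|\det J|=1/\Delta$. Substitute $\phi=\ell Jw$ and $s=\ell\sigma/\kappa$ in Eq. (4). The exponent $A/D$ tends to $\int_0^\sigma|w-re_1|^2dr$. It is at least $c\sigma\min(\sigma,1)^2$ by Eq. (A1) of Appendix A. Therefore

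$$\ell^2h(\ell Jw)\to U(w)=\int_0^\infty e^{-\sigma|w|^2+\sigma^2w_1-\sigma^3/3}\,d\sigma, \tag{16}$$

and likewise $\ell^2h^*(\ell Jw)\to U(-w)$. Along each line parallel to $e_1$, this is the known scaling function of a noisy saddle-node [7,12].

By Lemma 1, both rescaled functions are at most $C(1+|w|)^{-2}$ on the rescaled unit cell. Since $d<6$, dominated convergence yields

$$\ell^{6-d}\Delta\,\langle h^2h^*\rangle\to\int_{\mathbb R^d}U(w)^2U(-w)\,dw. \tag{17}$$

Appendix E shows that this integral is $K_d$ and evaluates $K_3$. Inserting $D=\ell^3/\kappa$ in Eq. (6) completes the proof. $\square$

For Eq. (1) with noise, the constant in the velocity can also be found (Appendix E):

$$\frac1v=\frac2{3\pi}\ln\frac{32\sqrt6\,e^{\gamma}}{\pi\sqrt{1+k^2}\,D}+o(1), \tag{18}$$

where $\gamma$ is Euler's constant.

For $V=1-\frac13\sum_{j=1}^3\cos2\pi\phi_j$, we have $M=(2\pi^2/3)\,\mathrm{Id}$, and $\bar T=1.51638\ldots$ is Watson's integral [13]. Equation (14) becomes

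$$\lim_{D\to0}D_{\rm eff}=\frac3{2\pi^2|\omega|\bar T^3}\int_0^{\pi/3}\frac{u\,du}{\sin u}\approx\frac{0.0487}{|\omega|}.$$

## VII. Summary and Discussion

We have obtained the asymptotic law of the displacement for any number of frequencies, with and without noise. The logarithm in Eq. (2) is the contribution of a rational plane. For two frequencies, this plane is the whole space, and the logarithm grows until noise cuts it off. For more frequencies, the plane term persists only if $\omega$ is exponentially close to infinitely many rational planes.

The exponent in Eq. (12) has a simple interpretation. The bottlenecks dominated by noise have a spatial density of order $\ell^{d-1}$, and each has a passage time with variance of order $\ell^{-2}$. The variance per unit length is thus of order $\ell^{d-3}$, and the two factors balance at $d=3$.

A positive limit of $D_{\rm eff}$ as $D\to0$ is called residual diffusivity. It is usually associated with chaotic advection [14], and it has been proved for expanding Bernoulli maps [15]. Equation (14) shows that it also occurs in a smooth one-dimensional flow, which preserves the order of its trajectories.

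Theorem 3 remains true if $\omega x$ in Eq. (3) is shifted by an arbitrary phase, since Appendix B applies unchanged. Theorems 1 and 2 concern zero phase, as does the analysis in [1]. We have not determined the best values of their constants $c$ and $C$.

## Appendix A: Proof of Lemma 1

The case $D=0$ is trivial, so let $D>0$. We first show that

$$A(\phi,s)\ge cs\,[V(\phi)+\min(s,1)^2]. \tag{A1}$$

Let $s\le s_0=1/(8|\omega|)$. If $\|\phi\|>1/4$, then $V\ge c$ along the segment of integration. Otherwise, take the representative with $|\phi|\le1/4$. Then

$$A\ge c\int_0^s|\phi-\omega r|^2dr=cs\Big(|\phi-\tfrac12\omega s|^2+\tfrac1{12}|\omega|^2s^2\Big),$$

which gives Eq. (A1). For $s>s_0$, each segment of length $s_0$ contributes at least a positive constant. Thus $A\ge cs$, and Eq. (A1) follows again.

Put $s=D\sigma/\rho(\phi)^2$. For $\sigma\ge1$, Eq. (A1) gives $A/D\ge c\sigma$. Indeed, its first term suffices if $V(\phi)\ge\ell^2$. Otherwise $s\ge\ell/(2\kappa)$, and its second term suffices.

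Since $|\nabla V|\le C\sqrt V$, we have $|\nabla\rho|\le C$. Also, $s\le\sigma\ell/\kappa$ and $\rho\ge\ell$. Consequently the ratio $\rho(\phi-\omega s)/\rho(\phi)$ and its inverse are at most $1+C\sigma$. For $n=0,2,4$, it follows that

$$G(\rho^{-n})\le\rho^{-n-2}\int_0^\infty(1+C\sigma)^ne^{-c(\sigma-1)}d\sigma\le C\rho^{-n-2}. \tag{A2}$$

For $\sigma\le1$, the same comparison gives $A/D\le C$, and hence $h\ge c\rho^{-2}$. Equation (A2) gives $h\le C\rho^{-2}$ and then $g\le CD\rho^{-6}\le C\rho^{-3}$.

Finally, integration by parts shows that $G(D\,\omega\cdot\nabla+V)u=u$ for $u\in C^1$. With $u=\rho^{-2}$, this gives

$$h-\rho^{-2}=G\big(\ell^2\rho^{-2}-D\,\omega\cdot\nabla\rho^{-2}\big).$$

The argument of $G$ is at most $C\ell^2\rho^{-2}$ in modulus, so Eq. (A2) gives the remaining estimate.

The constants depend on $\omega$ only through upper and lower bounds on $|\omega|$. In particular, the proof applies to $h^*$. $\square$

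## Appendix B: Proof of Lemma 2

For $D=0$, Eq. (5) follows by separation of variables. Fix $D>0$, so that $h$ and $g$ are continuous and positive. Let $\Phi(x)$ and $\Psi(x)$ be the two integrals in Eq. (5). They satisfy

$$D\Phi''+V\Phi'=1,\qquad D\Psi''+V\Psi'=2Dh^2 .$$

By Itô's formula, $m_t=\Phi(x(t))-t$ is a martingale with quadratic variation $[m]_t=2D\int_0^th^2\,dt'$. Similarly, $n_t=\Psi(x(t))-[m]_t$ is a martingale. Both quadratic variations grow at most linearly in $t$.

Optional stopping gives $\mathbb E\min(\tau,t)\le\Phi(x)$. Hence $\mathbb E\,\tau<\infty$, and both martingales stopped at $\tau$ are bounded in mean square. Therefore

$$\mathbb E\,\tau=\Phi(x),\qquad \operatorname{Var}\tau=\mathbb E\,m_\tau^2=\mathbb E\,[m]_\tau=\Psi(x).$$

Next, $m_t/t$ and $n_t/t$ tend to zero almost surely. By Weyl's theorem, the averages of $h(\omega s)$ and $g(\omega s)$ over long intervals converge to their torus averages, uniformly in the position of the interval. Thus $x(t)/t\to v$, and $[m]_t/t\to v\langle g\rangle$ almost surely and boundedly.

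The same uniformity gives, for each $\delta>0$,

$$|x(t)-\Phi^{-1}(t)-vm_t|\le\delta|m_t|+C_{\delta,D}.$$

It follows that $\operatorname{Var}x(t)/t\to v^3\langle g\rangle$. The martingale central limit theorem gives the Gaussian limit. Finally, translating $\phi$ by $\omega s$ in Eq. (4) shows that $\langle Gu\rangle=\langle uh^*\rangle$. Hence $\langle g\rangle=2D\langle h^2h^*\rangle$. $\square$

## Appendix C: Proof of Theorem 1

We use three standard facts about continued fractions [16]:

$$Q_{j+2}\ge2Q_j,\qquad \Big|k-\frac{P_j}{Q_j}\Big|\le\frac1{Q_j^2},\qquad \varepsilon_n\ge\frac1{2Q_{j+1}}\quad(0<n<Q_{j+1}).$$

We also use the Denjoy–Koksma inequality [17]: for a function $F$ on the circle, a sum of $F(nk)$ over $Q_j$ consecutive integers differs from $Q_j\int F$ by at most the total variation of $F$.

Put $\rho_j=(V+Q_j^{-2})^{1/2}$.

**Step 1: Change of the cutoff.** Since $\ell\le C/Q_i$, we have $\ell^2\rho^{-2}\le CQ_i^{-2}\rho_i^{-2}$. Lemma 1 then gives $|h-\rho_i^{-2}|\le CQ_i^{-2}\rho^{-2}\rho_i^{-2}$. By Eq. (7),

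$$\int_{I_n}|h-\rho_i^{-2}|\,ds\le\frac C{(\varepsilon_n+\ell)(1+Q_i\varepsilon_n)^2},\qquad \int_{I_n}g\,ds\le\frac C{(\varepsilon_n+\ell)^2}. \tag{C1}$$

For $n\le N$, we have $\varepsilon_n+\ell\ge c/Q_{i+1}$. This comes from $\varepsilon_n$ if $L=x$, and from $\ell$ otherwise.

Divide $1,\dots,N$ into at most $2N/Q_i$ blocks of at most $Q_i$ consecutive integers. Within a block, the points $nk$ lie within $1/Q_i$ of distinct points of a grid of spacing $1/Q_i$. For each integer $j\ge0$, at most $C$ of them therefore satisfy $j\le Q_i\varepsilon_n<j+1$.

The two bounds in Eq. (C1) thus sum over a block to at most $CQ_{i+1}$ and $CQ_{i+1}^2$, respectively. Since $Q_i\le N$, we obtain

$$\Big|\mathbb E\,\tau-\int_{1/2}^x\rho_i^{-2}ds\Big|\le CNq_{i+1},\qquad \operatorname{Var}\tau\le CN^2q_{i+1}^2. \tag{C2}$$

**Step 2: The main term.** Write $\rho_i^{-2}=\rho_0^{-2}+\sum_{j=1}^iu_j$, where $\rho_0^{-2}\le1$ and $u_j=\rho_j^{-2}-\rho_{j-1}^{-2}\ge0$. The integral of $u_j(\omega s)$ over $I_n$ is $F_j(nk)$, where

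$$F_j(z)=\int_{-1/2}^{1/2}u_j(y,z+ky)\,dy .$$

By Eq. (15), the mean of $F_j$ is $\langle u_j\rangle\le C(1+\ln q_j)$. Its total variation is at most $C\langle\rho_j^{-3}\rangle\le CQ_j$.

Let $m=\lfloor(i+j)/2\rfloor$. Since $F_j\ge0$, its sum over $n\le N$ lies between the sums over $\lfloor N/Q_m\rfloor$ and $\lfloor N/Q_m\rfloor+1$ full blocks of length $Q_m$. The Denjoy–Koksma inequality gives

$$\Big|\sum_{n\le N}F_j(nk)-N\langle u_j\rangle\Big|\le Q_m\langle u_j\rangle+CN\frac{Q_j}{Q_m}\le CN\,2^{-(i-j)/4}(1+\ln q_j).$$

Summing over $j$ and using Eq. (15), we find

$$\int_{1/2}^x\rho_i^{-2}ds=N\Big[\alpha\ln Q_i+O\big(1+\ln\max_{j\le i+1}q_j\big)\Big].$$

Since $0\le\ln(L/Q_i)\le\ln(q_{i+1}+1)$, this and Eq. (C2) prove Eq. (8). The constants are independent of $k$ because $1\le|\omega|\le\sqrt2$. $\square$

## Appendix D: Proof of Theorem 2

Fix $0<b<1/8$, and let $\ell\le b$. Below, $c$ and $C$ do not depend on $b$, and $o(1)$ refers to fixed $b$.

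**Step 1: Reduction to a lattice sum.** Define

$$S(x,b)=\frac1x\sum_{0<s_p\le x,\ \varepsilon_p\le b}\frac1{\varepsilon_p+\ell},$$

where $p$ runs over $\mathbb Z^d$.

On $\|\phi\|>b$, the function $h$ converges uniformly to $1/V$. By Weyl's theorem, this region contributes $\bar T+O(b)+o(1)$ to $\mathbb E\,\tau/x$.

In the ball $|\omega s-p|\le b$, Lemma 1 gives $h\asymp[(s-s_p)^2+\varepsilon_p^2+\ell^2]^{-1}$. The ball therefore contributes at most $C/(\varepsilon_p+\ell)$ to $\mathbb E\,\tau$. If $\varepsilon_p\le b/2$, the interval $[s_p-b/2,s_p]$ alone contributes at least $c/(\varepsilon_p+\ell)$. The finitely many points with $s_p<x_0+b$, including $p=0$, affect $\mathbb E\,\tau$ and $xS$ by a bounded amount. Hence

$$cS(x,b/2)-Cb-o(1)\le\frac{\mathbb E\,\tau}x-\bar T\le CS(x+1,b)+Cb+o(1). \tag{D1}$$

As in the treatment of one-dimensional sums in [3], we pass to a counting function. Let $\mathcal N(r)$ count the integer points with $0<s_p\le x$ and $\varepsilon_p\le r$. Then

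$$S(x,b)=\frac{\mathcal N(b)}{x(b+\ell)}+\frac1x\int_0^b\frac{\mathcal N(r)\,dr}{(r+\ell)^2}. \tag{D2}$$

Each point counted by $\mathcal N(b)$ accounts for a separate interval of length $b$ on which $\|\omega s\|\le2b$. Weyl's theorem thus gives $\mathcal N(b)\le Cxb^{d-1}\le Cxb^2$ for large $x$. The first term of Eq. (D2) is at most $Cb$.

**Step 2: Counting in subspaces.** We use two classical results. Consider a $j$-dimensional lattice of covolume $H$ and a compact convex body of volume $\mathcal V$ that is symmetric about the origin.

- The body contains at least $\lfloor2^{-j}\mathcal V/H\rfloor$ pairs $\pm p$ of nonzero lattice points (van der Corput [18]).
- If its lattice points span the space, their number is at most $j!\,\mathcal V/H+j$ (Blichfeldt [19]). In this case $\mathcal V/H\ge2^j/j!$, so the number is at most $C\mathcal V/H$.

Let $Z_r$ be the cylinder $\{y:|s_y|\le x,\ \varepsilon_y\le r\}$, with $r\le1\le x$. It contains $2\mathcal N(r)+1$ integer points.

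Let $E$ be a $j$-dimensional subspace at distance $\eta$ from $\omega$. Choose orthonormal coordinates $(y_1,y')$ in $E$, with the $y'$ directions orthogonal to $\omega$. Then $s_y^2=(1-\eta^2)y_1^2$ and $\varepsilon_y^2=\eta^2y_1^2+|y'|^2$. It follows that

$$\operatorname{vol}_j(Z_r\cap E)\asymp r^{j-1}\min(x,r/\eta). \tag{D3}$$

**Step 3: Upper bound.** Let $E(r)$ be the span of the integer points of $Z_r$. These spaces increase with $r$, so at most one of each dimension occurs. We split the integral in Eq. (D2) according to this dimension.

*Dimension 1.* All counted points are multiples of one stagnation point. This range contributes at most $R_1$ to $S$.

*Dimension 2.* Let $\Pi=E(r)$, and put $r_*=H_\Pi/x+x\eta_\Pi+\ell$. Blichfeldt's bound gives

$$1\le\mathcal N(r)\le C\,\frac r{H_\Pi}\min(x,r/\eta_\Pi).$$

In particular, $r\ge cH_\Pi/x$. Therefore

$$\frac{\mathcal N(r)}{x(r+\ell)^2}\le\frac C{H_\Pi}\min\Big(\frac1r,\frac x{H_\Pi},\frac1{x\eta_\Pi},\frac1\ell\Big)\le\frac C{H_\Pi}\min\Big(\frac1r,\frac1{r_*}\Big).$$

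This range contributes at most $C(R_2+1/H_\Pi)$.

The plane contains a nonzero integer point with $\eta_\Pi|p|\le\varepsilon_p\le b$, so $\eta_\Pi\le b$. Let $e(b)$ be the largest value of $1/H_\Pi$ among rational planes with $\eta_\Pi\le b$. No rational plane contains $\omega$, so $e(b)\to0$ as $b\to0$.

*Dimension 3 or more.* Let $H$ be the covolume of $E(r)\cap\mathbb Z^d$. We apply Blichfeldt's bound, Eq. (D3) and van der Corput's bound, in this order:

$$\mathcal N(r)\le C\frac{\operatorname{vol}(Z_r\cap E(r))}H\le C\frac{r^2}{b^2}\,\frac{\operatorname{vol}(Z_b\cap E(r))}H\le C\frac{r^2}{b^2}\,\mathcal N(b).$$

The last step uses $\mathcal N(b)\ge1$. Thus $\mathcal N(r)\le Cxr^2$, and this range contributes at most $Cb$.

Altogether, for large $x$,

$$S(x,b)\le C\,[R(x)+e(b)+b]. \tag{D4}$$

**Step 4: Lower bound.** There are finitely many stagnation points with $s_p\le b^{-2}$ and finitely many planes with $H_\Pi\le b^{-2}$. Their terms in Eq. (9) are $o(1)$.

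If $s_p>b^{-2}$, the multiples $np$ in Eq. (9) with $n\varepsilon_p\le b$ occur in $S$. The other multiples contribute at most $1/(s_pb)\le b$. Hence

$$R_1\le S(x,b)+b+o(1). \tag{D5}$$

Now let $H_\Pi>b^{-2}$, and take a sufficiently large constant $C_1$. For $C_1r_*\le r\le b$, van der Corput's bound in $\Pi$ gives $\mathcal N(r)\ge crx/H_\Pi$. Also, $r+\ell\le2r$. Equation (D2) then gives $S\ge cH_\Pi^{-1}\ln_+[b/(C_1r_*)]$. Hence

$$R_2\le CS(x,b)+b^2\ln(C_1/b)+o(1). \tag{D6}$$

Insert Eqs. (D4)–(D6) in Eq. (D1). This gives Eq. (10) with an additional error that depends only on $b$ and vanishes as $b\to0$. Since $b$ is arbitrary, the theorem follows. $\square$

## Appendix E: Derivation of Eqs. (13), (14) and (18)

Insert Eq. (16) three times in Eq. (17), with variables $\sigma_1,\sigma_2,\sigma_3$ and sum $\sigma$. The integrand is positive, so we may integrate over $w$ first. The result is

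$$\Big(\frac\pi\sigma\Big)^{d/2}\exp\Big[\frac{(\sigma_1^2+\sigma_2^2-\sigma_3^2)^2}{4\sigma}-\frac{\sigma_1^3+\sigma_2^3+\sigma_3^3}3\Big].$$

Put $(\sigma_1,\sigma_2,\sigma_3)=\sigma(a,b,1-a-b)$, with Jacobian $\sigma^2$. Expanding the exponent shows that it equals $-\sigma^3\Xi$, where

$$\Xi=\tfrac1{12}-a(1-a)\,b(1-b)\ge\tfrac1{48}.$$

The integral over $\sigma$ gives $\frac13\pi^{d/2}\Gamma(\nu)\,\Xi^{-\nu}$. The function $\Xi$ is invariant under $(a,b)\to(1-a,1-b)$, so the triangle $a+b\le1$ contributes half as much as the unit square. Thus the integral in Eq. (17) equals

$$\frac{\pi^{d/2}}6\,\Gamma(\nu)\int_0^1\!\!\int_0^1\Xi^{-\nu}\,da\,db.$$

Expand $\Xi^{-\nu}$ in a binomial series, and use

$$\int_0^1[a(1-a)]^nda=\frac{n!}{4^n(3/2)_n},$$

where $(\cdot)_n$ is the rising factorial. This gives Eq. (13).

For $d=3$, the hypergeometric series is $\sum_n\frac{n!}{(3/2)_n}\frac{z^{2n}}{2n+1}$ at $z=\sqrt3/2$. Since

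$$\sum_{n\ge0}\frac{n!}{(3/2)_n}\,y^{2n}=\frac{\arcsin y}{y\sqrt{1-y^2}},$$

integration with $y=\sin u$ shows that it equals $\frac2{\sqrt3}\int_0^{\pi/3}\frac{u\,du}{\sin u}$. Hence $K_3=\frac{2\pi^2}3\int_0^{\pi/3}\frac{u\,du}{\sin u}$, which proves Eq. (14).

For $d=2$, Eq. (16) and the second estimate of Lemma 1 give, by dominated convergence,

$$\Delta\,\langle h-\rho^{-2}\rangle\to\int_{\mathbb R^2}\!\int_0^\infty\Big[e^{-\sigma|w-\sigma e_1/2|^2-\sigma^3/12}-e^{-\sigma|w|^2-\sigma}\Big]d\sigma\,dw .$$

The $L^1(dw)$ norm of the bracket is bounded as $\sigma\to0$ and decays exponentially as $\sigma\to\infty$. We may therefore exchange the integrals, obtaining

$$\pi\int_0^\infty\big(e^{-\sigma^3/12}-e^{-\sigma}\big)\frac{d\sigma}\sigma=\frac\pi3(\ln12+2\gamma).$$

For Eq. (1), $\langle\rho^{-2}\rangle$ is the Green function of the square lattice:

$$\langle\rho^{-2}\rangle=\frac2{\pi(1+\ell^2)}\,\mathbf K\Big(\frac1{1+\ell^2}\Big)=\frac1\pi\ln\frac8{\ell^2}+o(1).$$

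Here $\mathbf K$ is the complete elliptic integral of the first kind as a function of its modulus. Adding the two contributions, with $\Delta=\pi^2$ and $\ell^3=\pi\sqrt{1+k^2}\,D$, gives Eq. (18).
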